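\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Smooth isometric embeddings of polar caps with critical boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Inauen proved that a $C^{1,\alpha}$ isometric immersion of a spherical cap spanning a round circle leaves that circle at the standard angle if $\alpha>\frac12$. For $\alpha<\frac12$ they gave counterexamples of Nash--Kuiper type in $\R^{14}$. We construct counterexamples in $\R^4$ which are $C^\infty$ in the open cap and $C^{1,1/2}$ up to the boundary. For maps smooth in the open cap, both the dimension and the exponent are optimal. We also determine all smooth conormal fields that occur, and show that the threshold in $W^{1+s,p}$, $p\ge2$, is exactly $s=\frac12+\frac1p$. In $\R^3$ we obtain counterexamples of class $C^{1,\alpha}$ for every $\alpha<\frac13$, with the optimal exponent $\frac12$ at boundary points.
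\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boundary behaviour of isometric immersions of spherical caps. We write $v^\sharp e$ for the metric induced by a map $v$ into Euclidean space. For $-1<a<1$ let $\Sigma_a=\mathbb S^2\cap\{x_3\ge a\}$. In terms of the longitude $\theta$ and the distance $t$ from $\partial\Sigma_a$, the round metric is
\[
g=dt^2+R(t)^2d\theta^2,\qquad R(t)=\sin(t_*-t),\qquad t_*=\arccos a .
\]
Put $\rho=\sqrt{1-a^2}$, $\gamma(\theta)=\rho(\cos\theta,\sin\theta,0,\dots,0)\in\R^{2+k}$ and $Z=-\gamma/\rho$.

\begin{definition}
$\mathscr I_k(\Sigma_a)$ is the set of $C^1$ isometric immersions $v:\Sigma_a\to\R^{2+k}$ with $v(\theta,0)=\gamma(\theta)$. The \emph{conormal} of $v$ is $Y=\partial_tv(\cdot,0)$. A unit vector field $Y$ along $\gamma$ is \emph{admissible} if it is smooth, orthogonal to $\gamma'$, and satisfies $\langle Y,Z\rangle\ge a$.
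\end{definition}

The identity $\langle Y,Z\rangle=a$ says that along the boundary the ambient connection induces the Levi-Civita connection. De Lellis and Inauen \cite[Theorem 1.2]{DI} proved it for $v\in C^{1,\alpha}$ with $\alpha>\frac12$. They showed that it can fail if $\alpha<\frac12$, $0<a<1$ and $k\ge12$. Our result is the following.

\begin{theorem}\label{t:caps}
Let $-1<a<1$.
\begin{itemize}
\item[(a)] Every $v\in\mathscr I_k(\Sigma_a)$ satisfies $\langle Y,Z\rangle\ge a$. Equality holds everywhere if and only if
\begin{equation}\label{e:crit}
\liminf_{t\downarrow0}\frac1t\int_0^{2\pi}|\partial_\theta v(\theta,t)-\gamma'(\theta)|^2\,d\theta=0 .
\end{equation}
This is the case if $v\in C^{1,\alpha}$ with $\alpha>\frac12$, or if $v\in W^{1+s,p}$ with $2\le p<\infty$ and $s\ge\frac12+\frac1p$, or if $k=1$ and $v$ is smooth in the open cap.
\item[(b)] If $k\ge2$, every admissible $Y$ is the conormal of an embedding $v\in\mathscr I_k(\Sigma_a)$ which is $C^\infty$ in the open cap and satisfies
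\[
|\nabla^jv|\le C_j\,t^{\frac32-j}\qquad\text{for all }j\ge2 .
\]
Moreover $v\in C^{1,1/2}(\Sigma_a)$, and $v\in W^{1+s,p}$ whenever $2\le p<\infty$ and $s<\frac12+\frac1p$. If $\langle Y,Z\rangle\equiv a$, then $v$ can be taken in $C^{1,1}(\Sigma_a)$.
\item[(c)] If $k=1$ and $\alpha<\frac13$, every admissible $Y$ is the conormal of an embedding $v\in\mathscr I_1(\Sigma_a)\cap C^{1,\alpha}(\Sigma_a)$ with
\[
|\nabla v(x)-\nabla v(x')|\le C|x-x'|^{1/2}\qquad\text{for all }x\in\Sigma_a,\ x'\in\partial\Sigma_a .
\]
\end{itemize}
\end{theorem}

The loss of the connection therefore needs no interior singularity, and for maps smooth in the open cap the picture is complete: \emph{such a map with $\langle Y,Z\rangle\not\equiv a$ exists in $\mathscr I_k(\Sigma_a)\cap C^{1,\alpha}$ if and only if $k\ge2$ and $\alpha\le\frac12$.} For $2\le p<\infty$ one exists in $W^{1+s,p}$ if and only if $k\ge2$ and $s<\frac12+\frac1p$. In particular finite bending energy forces the identity, while $\nabla^2v\in L^{2,\infty}$ does not. By \eqref{e:crit}, the exponent $\frac12$ in (c) is optimal whenever $\langle Y,Z\rangle\not\equiv a$.

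The closest earlier result is due to Cao and Inauen \cite{CI}. They treat general one-sided isometric extensions, and for surfaces they violate the identity for $\alpha<\frac12$ and $k\ge6$. The inequality in (a) is a form of Jacobowitz's obstruction \cite{J}, which Hungerb\"uhler and Wasem \cite{HW} extended to $C^1$ maps. In codimension one, $C^1$ extensions were built in \cite{HW} and H\"older ones by Cao and Sz\'ekelyhidi \cite{CS}; the range $\alpha<\frac15$ for caps is announced in \cite{DI}.

Without boundary conditions, the Nash--Kuiper theorem \cite{N1,Ku} for surfaces holds for $\alpha<\frac13$ in $\R^3$ by Cao, Hirsch and Inauen \cite{CHI}, and for $\alpha<1$ in $\R^4$ by Lewicka \cite{L}. Smooth isometric immersions into $\R^4$ go back to Poznyak \cite{P} for compact discs; see also \cite{G}. Recent preprints obtain them for closed surfaces \cite{O} and for the hyperbolic plane \cite{H}. Thus smooth solvability in $\R^4$ is not new in itself, and our correction scheme may overlap with the methods of those preprints. The point of (b) is the optimal control of every derivative up to a prescribed boundary.

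We use Nash's twists and smoothing \cite{N1,N2} and K\"all\'en's way of absorbing errors into the amplitudes \cite{K}. The iteration behind (c) adapts the repeated integration by parts of \cite{CHI}, and the splitting into tangential and normal unknowns is close to \cite{IL}. For (b), a single twist along the horocycles of the Poincar\'e metric makes the second fundamental form nonzero at every point, uniformly at the natural scale. One normal direction then removes oscillating errors, while oscillations in a second one remove the mean error. Both corrections are local, which is why the estimates survive up to the boundary.

We do not settle the following statement, which is Conjecture 1 of \cite{DI}.

\begin{conjecture}
For $0<a<1$ and $\alpha<\frac12$ there is $v\in\mathscr I_1(\Sigma_a)\cap C^{1,\alpha}$ with $\langle Y,Z\rangle>a$.
\end{conjecture}

Part (c) proves it for $\alpha<\frac13$. For $\frac13\le\alpha<\frac12$ it gives the conjectured regularity only at boundary points.

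\section{Rigidity: Proof of Theorem \ref{t:caps} (a)}

\subsection{A formula for the defect}
Let $q=v(\cdot,t)-\gamma$. Since $|\partial_\theta v|=R$, we have $|q'|^2=R^2-\rho^2-2\langle\gamma',q'\rangle$. For a smooth periodic function $\varphi$ this gives
\[
\int\varphi|q'|^2=(R^2-\rho^2)\int\varphi+2\int\langle\varphi'\gamma'+\varphi\gamma'',q\rangle .
\]
Now $R^2-\rho^2=-2a\rho t+O(t^2)$ and $q/t\to Y$ uniformly, while $\langle\gamma',Y\rangle=0$ and $\gamma''=\rho Z$. Hence
\begin{equation}\label{e:defect}
\lim_{t\downarrow0}\frac1t\int\varphi\,|\partial_\theta v(\theta,t)-\gamma'|^2d\theta=2\rho\int\varphi\,(\langle Y,Z\rangle-a)\,d\theta .
\end{equation}
This proves the inequality and the criterion \eqref{e:crit}, which clearly holds if $v\in C^{1,\alpha}$ with $\alpha>\frac12$.

In the Sobolev case we may assume $s=\frac12+\frac1p$. Near the boundary, $f=\partial_\theta v-\gamma'$ belongs to $W^{s,p}$ and vanishes at $t=0$, and $\frac1p<s\le1$. Hardy's inequality \cite[Section 1.4.4]{Gr} then gives $t^{-s}f\in L^p$, that is,
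\[
\int_0^{t_*/2}\big(t^{-1/2}\|f(\cdot,t)\|_{L^p}\big)^p\,\frac{dt}t<\infty .
\]
Since $p\ge2$, \eqref{e:crit} follows.

\subsection{Codimension one}
Let $k=1$ and let $v$ be smooth in the open cap. As $\langle Y,Z\rangle>-1$, we can write $Y=\cos\psi\,Z+\sin\psi\,e_3$ with $\psi(\theta)\in(-\pi,\pi)$ continuous. The Gauss map $G$ is continuous on $\Sigma_a$, has Jacobian $1$ in the interior, and equals $\cos\psi\,e_3-\sin\psi\,Z$ on the boundary. The set $G(\partial\Sigma_a)$ is null by Fubini's theorem.

The map
\[
G_0=\cos(\lambda\psi)\,e_3-\sin(\lambda\psi)\,Z,\qquad \lambda=1-t/t_*,
\]
has the same boundary values. So $\deg(G,\cdot)-\deg(G_0,\cdot)$ is a constant integer $m$ off $G(\partial\Sigma_a)$. Since $G_0$ omits $-e_3$ and $\deg(G,\cdot)\ge0$, we have $m\ge0$.

At a point with polar angle $\phi\in(0,\pi)$ and longitude $\theta$, the degree of $G_0$ is $\mathbf 1_{\{\psi(\theta)>\phi\}}+\mathbf 1_{\{\psi(\theta+\pi)<-\phi\}}$. Integrating over the sphere and using the area formula for $G$, we get
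\[
2\pi(1-a)=\int_0^{2\pi}(1-\langle Y,Z\rangle)\,d\theta+4\pi m .
\]
The left side is less than $4\pi$, so $m=0$. Together with $\langle Y,Z\rangle\ge a$ this gives $\langle Y,Z\rangle\equiv a$. \qed

\section{Flexibility: Proof of Theorem \ref{t:caps} (b) and (c)}

Both parts follow from a theorem about arbitrary metrics on the disc, whose proof occupies the remaining sections. Let $B\subset\R^2$ be the open unit disc and $d(x)=\frac12(1-|x|^2)$.

\begin{theorem}\label{t:main}
Let $g$ be a smooth metric on $\bar B$ and $u:\bar B\to\R^{2+k}$ a smooth embedding. Suppose that $h\in C^\infty(\bar B)$ vanishes on $\partial B$ and that, for some $c>0$,
\begin{equation}\label{e:hyp}
h\ge c\,d^2,\qquad c\,h\,e\le g-u^\sharp e\le c^{-1}h\,e .
\end{equation}
Then for each $\varepsilon>0$ there is an isometric embedding $v\in C^1(\bar B,\R^{2+k})$ with $|v-u|\le\varepsilon$, with $v=u$ and $\nabla v=\nabla u$ on $\partial B$, and with the following properties.
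\begin{itemize}
\item[(i)] If $k\ge2$, then $v\in C^\infty(B)$ and $|\nabla^j(v-u)|\le C_jh^{1/2}d^{1-j}$ for all $j\ge0$.
\item[(ii)] If $k=1$ and $\alpha<\frac13$ is given, then $|\nabla(v-u)|\le Ch^{1/2}$, and the $\alpha$-H\"older seminorm of $\nabla(v-u)$ on the ball $B_{d(x)/2}(x)$ is at most $Ch(x)^{1/2}d(x)^{-\alpha}$.
\end{itemize}
\end{theorem}

Identify $\Sigma_a$ with $\bar B$, so that $t\approx d$. Given an admissible $Y$, we construct $u$ and $h$ satisfying \eqref{e:hyp} with $u=\gamma$ and $\partial_tu=Y$ on the boundary.

Put $b=\langle Y,Z\rangle$ and $f=b-a\ge0$. Fix a smooth nondecreasing $\chi_0:[0,\infty)\to[0,1]$ with $\chi_0(t)=t$ near $0$ and $\chi_0=1$ on $[2,\infty)$. We shall choose $L$ large, then $t_1$ small, then $M$ large. With $\chi=\chi_0(Mt)$, define for $0\le t\le t_1$
\[
V=\frac{(1-\chi)Y+\chi Z}{|(1-\chi)Y+\chi Z|},\qquad h=t\big((1-\chi)f+\chi\big),\qquad u=\gamma+\int_0^t(1-Lh)V\,dt' .
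\]
The denominator is bounded below because $b\ge a>-1$. In the next computation the implicit constants do not depend on $L,t_1,M$.

The derivative of $\langle V,Z\rangle$ with respect to $\chi$ is $(1-\chi)(1-b^2)|(1-\chi)Y+\chi Z|^{-3}$. Since $f+(1-b)=1-a$, we obtain $\langle V,Z\rangle-a\approx f+\chi$. Also
\[
h\approx t(f+\chi)\approx\int_0^t(f+\chi)\,dt',\qquad t^2\lesssim(t_1+M^{-1})\,h .
\]
Write $u=-(\rho-P)Z+H$, where $H$ is orthogonal to the plane of $\gamma$. For small $L(t_1+M^{-1})$ we have $P-at\approx h$ and $|\partial_\theta P|+|\partial_\theta H|\lesssim t$. Therefore
\[
R^2-|\partial_\theta u|^2=R^2-(\rho-P)^2+O(t^2)\approx h,\qquad 1-|\partial_tu|^2\approx Lh .
\]
Next, $\langle\partial_\theta V,V\rangle=0$ and $|V(\theta,t)-V(\theta,t')|\lesssim\chi(t)$ for $t'\le t$, so
\[
|\langle\partial_\theta u,\partial_tu\rangle|\lesssim t\chi+Lt^2\lesssim h .
\]
Hence \eqref{e:hyp} holds for $t\le t_1$ once $L$ is large.

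For $2/M\le t\le t_1$ we have $u=-\varrho(t)Z+c(\theta)$, where $\varrho=\rho-t+Lt^2/2$ and $\|c\|_{C^1}=O(1/M)$. Since $\rho<t_*$ and $t_1$ is small, $\varrho$ extends to a smooth, convex, decreasing function on $[0,t_*]$ which is linear near $t_*$ and vanishes there. On $(0,t_*)$ we have $-1<\varrho'<0$, and $\varrho<R$ because $R$ is strictly concave. Thus $-\varrho Z$ is a smooth embedding of $\Sigma_a$, strictly short in the interior. Cut off $c$ between $t_1/2$ and $t_1$, and extend $h$ as a positive smooth function. For large $M$, \eqref{e:hyp} then holds on all of $\Sigma_a$.

The map $u$ is an embedding. Indeed, away from the pole $\partial_\theta u$ has a nonzero component along $\gamma'$, while $\partial_tu$ is nonzero and orthogonal to $\gamma'$. Different meridians go to different half-spaces bounded by the axis $\{0\}\times\R^k$. Along a meridian, $\langle u,Y+Z\rangle$ increases on $[0,t_1/2]$ and the distance from the axis decreases on $[2/M,t_*]$. That distance is $\rho+O(1/M)$ on $[0,2/M]$, which exceeds its values on $[t_1/2,t_*]$.

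Now apply Theorem \ref{t:main}, noting that $h\lesssim d$. For $k\ge2$, distinguishing whether or not $|x-x'|\le d(x)/2$, we find
\[
|\nabla v(x)-\nabla v(x')|\lesssim|x-x'|\max\{d(x),|x-x'|\}^{-1/2}.
\]
So $v\in C^{1,1/2}$. For $\frac12<s<1$, the $p$-th power of the $W^{s,p}$ seminorm of $\nabla v$ is bounded by $C\int_Bd^{\,p/2-sp}$, which is finite if $s<\frac12+\frac1p$. If $f\equiv0$, then $h\lesssim d^2$ and $\nabla^2v$ is bounded. This proves (b). For $k=1$ the same distinction of cases gives (c). \qed

\section{Towards a Proof of Theorem \ref{t:main}: Main Iteration}

We work on the half-plane $\mathbb H=\{z=(x,y):y>0\}$. Fix $\tau\ge1$ and set
\[
r=y/\tau,\qquad D_i=r\partial_i,\qquad \|f\|_m=\max_{j\le m}\ \max_{i_1,\dots,i_j}\ \sup_{\mathbb H}|D_{i_1}\cdots D_{i_j}f| .
\]
By rescaling discs of radius $r/2$, the product, chain and interpolation inequalities hold for these norms with constants independent of $\tau$.

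Suppose we are given smooth positive functions $\kappa$ and $\sigma$, a smooth metric $g$, and a smooth immersion $u_*:\mathbb H\to\R^{2+k}$ with an orthonormal normal frame $n=(n_1,\dots,n_k)$. The function $\kappa$ is a conformal factor and $\sigma$ is the size of the slopes we may use. Put
\[
F=\frac{g-u_*^\sharp e}{(\sigma\kappa)^2},\qquad A^*_{ij}=\Big(\frac{\langle D_i\partial_ju_*,n_l\rangle}{\sigma\kappa}\Big)_{l=1}^k,\qquad
\Theta=\Big(\frac1\tau,\ \sigma,\ \frac{D\sigma}\sigma,\ \frac{D\kappa}\kappa,\ \frac{\partial u_*}\kappa,\ n,\ A^*,\ F\Big).
\]
We assume that
\begin{equation}\label{e:K}
\|\Theta\|_m\le K_m<\infty\quad\text{for all }m,\qquad u_*^\sharp e\ge K_0^{-1}\kappa^2e .
\end{equation}
If $k\ge2$ we also assume that
\begin{equation}\label{e:nondeg}
|\hat A^*(\zeta^\perp,\zeta^\perp)|\ge K_0^{-1}\qquad\text{for all }\zeta\in\mathcal Z=\{\zeta\in\R^2:|\zeta_1|\ge\tfrac14,\ |\zeta|\le30\}.
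\end{equation}
Here $\zeta^\perp=(-\zeta_2,\zeta_1)$, and the hat denotes the first two components in $\R^k$.

For $U:\mathbb H\to\R^{2+k}$ define
\[
X(U)=r\Big(\sigma^2\sum_{i=1}^2U^i\partial_iu_*+\sigma\kappa\sum_{l=1}^kU^{2+l}n_l\Big),\qquad
\G(U)=\frac{(u_*+X(U))^\sharp e-u_*^\sharp e}{(\sigma\kappa)^2}.
\]
We have to solve $\G(U)=F$.

Let $\xi_1=(1,0)$, $\xi_2=(3,3)$, $\xi_3=(5,-5)$ and $Q=\sum_j\xi_j\otimes\xi_j$. Every symmetric matrix can be written uniquely as $S=\sum_j\ell_j(S)\,\xi_j\otimes\xi_j$. Fix $\eta>0$ such that $|\ell_j(S)|\le\frac12$ whenever $|S|\le3\eta$. Set $Q_*=Q$ if $k\ge2$ and $Q_*=Q+K\,dy^2$ if $k=1$, where $K$ is an absolute constant chosen in Section \ref{s:pert}. The iteration propagates the condition
\begin{equation}\label{e:state}
\|F-\G(U)-\delta Q_*\|_0\le\eta\delta .
\end{equation}

\begin{proposition}\label{p:stage}
There is $c_0>0$, depending on $k$ and on finitely many $K_j$, for which the following holds. Let $U$ be smooth and satisfy \eqref{e:state} with $0<\delta\le\bar\delta$.
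\begin{itemize}
\item[(i)] Let $k\ge2$, $m\ge200$ and $\delta'=\delta^{5/4}$. Suppose $\|U\|_2\le c_0/2$ and $\|U\|_m\le\delta^{-20}$. Then some smooth $U'$ satisfies \eqref{e:state} with $\delta'$ in place of $\delta$, and
\[
\|U'\|_{m+1}\le(\delta')^{-20},\qquad \|U'-U\|_j\le\delta^{1/4}\quad\text{for }j\le m/100 .
\]
\item[(ii)] Let $k=1$, $0<\beta<\frac1{10}$, $p=\frac32+\beta$, $m\ge10\beta^{-2}$ and $\delta'=\delta^{1+\beta}$. Suppose $\|U\|_1\le c_0/2$ and
\begin{equation}\label{e:high}
\|U\|_j\le\delta^{\frac12-p(j-1)}\qquad\text{for }2\le j\le m .
\end{equation}
Then some smooth $U'$ satisfies \eqref{e:state} and \eqref{e:high} with $\delta'$ in place of $\delta$, and
\[
\|U'-U\|_1\le C\delta^{1/2},\qquad\|U'-U\|_2\le C\delta^{-1-3\beta}.
\]
\end{itemize}
The constants $\bar\delta>0$ and $C$ depend only on $k,m,\beta$ and $K_0,\dots,K_J$, where $J=J(m,\beta)$.
\end{proposition}

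\section{Proof of Proposition \ref{p:stage}: Preliminaries}

\subsection{Normal frames}\label{s:frames}
Let $w$ be an immersion with $w^\sharp e\approx\kappa^2e$ and with orthonormal normal frame $n$. Let $\partial w'=\partial w+\sigma\kappa W$ with $\sigma|W|$ small. Projecting $n$ onto the normal space of $w'$ and applying the Gram--Schmidt process gives a normal frame $n'$ for $w'$. It is a smooth function of $n$ and $\partial w'/\kappa$, and it equals $n$ when $W=0$. Hence
\begin{equation}\label{e:frame}
n'=n+\sigma\,\mathcal N(\sigma,\partial w/\kappa,n,W),\qquad\mathcal N\text{ smooth},\quad|\mathcal N|\lesssim|W| .
\end{equation}

\subsection{The linearized operator}
Put $u_U=u_*+X(U)$. Then
\begin{equation}\label{e:expand}
\G(U+V)=\G(U)+L_UV+\mathcal B(V,V),
\end{equation}
where
\[
(L_UV)_{ij}=\frac{\langle\partial_iu_U,\partial_jX(V)\rangle+\langle\partial_ju_U,\partial_iX(V)\rangle}{(\sigma\kappa)^2},\qquad
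\mathcal B(V,V)_{ij}=\frac{\langle\partial_iX(V),\partial_jX(V)\rangle}{(\sigma\kappa)^2}.
\]
A \emph{coefficient of order $i$} is a fixed smooth function of $\Theta,D\Theta,D^2\Theta$ and $U,\dots,D^iU$. For $i=2$ we require it to be affine in $D^2U$. We write $(\zeta\odot\omega)_{ij}=\zeta_i\omega_j+\zeta_j\omega_i$, and similarly $D\odot\omega$.

\begin{lemma}\label{l:structure}
$\G(U)$ is a quadratic polynomial in $(U,DU)$, with coefficients bounded in every norm $\|\cdot\|_m$, and $|\mathcal B(V,V')|\lesssim\|V\|_1\|V'\|_1$. If $c_0$ is small and $\|U\|_1\le c_0$, there is an invertible matrix $T=T_U$ of order $1$ such that for $V=T(\omega,\psi)$, with $\omega:\mathbb H\to\R^2$ and $\psi:\mathbb H\to\R^k$,
\begin{align}
L_UV&=D\odot\omega+\Gamma\omega-2A\cdot\psi,\label{e:L}\\
\partial_jX(V)/(\sigma\kappa)&=P(D_j\omega,D_j\psi)+P_j(\omega,\psi).\label{e:dX}
\end{align}
Here $P$ has order $1$, the map $\psi\mapsto P(0,\psi)$ is a linear isometry, and $\Gamma,A,P_j$ have order $2$. If $k\ge2$ and $\|U\|_2\le c_0$, then $|\hat A(\zeta^\perp,\zeta^\perp)|\ge(2K_0)^{-1}$ for $\zeta\in\mathcal Z$.
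\end{lemma}

\begin{proof}
We have $\langle D_jn_l,\partial_iu_*\rangle=-\sigma\kappa(A^*_{ij})_l$. So both $\partial X(U)/(\sigma\kappa)$ and $\langle\partial X(U),\partial u_*\rangle/(\sigma\kappa)^2$ are linear in $(U,DU)$, with coefficients polynomial in $\Theta$ and $D\Theta$. This proves the first sentence.

Let $n^U$ be the frame \eqref{e:frame} for $u_U$. For $X=X(V)$ put
\[
\omega_i=\frac{\langle X,\partial_iu_U\rangle}{r\sigma^2\kappa^2},\qquad\psi_l=\frac{\langle X,n^U_l\rangle}{r\sigma\kappa}.
\]
Since $\langle n_l,\partial_iu_U\rangle=\langle n_l,\partial_iX(U)\rangle$, the matrix of $V\mapsto(\omega,\psi)$ is a coefficient of order $1$. At $U=0$ it is block diagonal with blocks $u_*^\sharp e/\kappa^2$ and the identity. So it is invertible for small $c_0$, and we let $T$ be its inverse.

Formula \eqref{e:L} follows from $\langle\partial_iu_U,\partial_jX\rangle=\partial_j\langle\partial_iu_U,X\rangle-\langle\partial_i\partial_ju_U,X\rangle$, with
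\[
(A_{ij})_l=\langle D_i\partial_ju_U,n^U_l\rangle/(\sigma\kappa).
\]
By \eqref{e:frame}, $A$ is a coefficient of order $2$ which equals $A^*$ at $U=0$. This also gives the last assertion. Finally $X=r\sigma\kappa\,P(\omega,\psi)$, where
\[
P(\omega,\psi)=\sum_l\psi_ln_l^U+\sigma\kappa\sum_{i,j}(u_U^\sharp e)^{ij}\omega_i\partial_ju_U,
\]
and differentiation gives \eqref{e:dX}.
\end{proof}

\subsection{Phases}\label{s:phases}
Choose $\chi\in C_c^\infty((\frac12,2))$ such that the functions $\chi_l=\chi(2^{-l}y)$, $l\in\mathbb Z$, satisfy $\sum_l\chi_l^2=1$. For $I=(l,j)$ let
\[
\Phi_I=2^{-l}\tau\,\xi_j\cdot z\qquad\text{on }\operatorname{supp}\chi_l .
\]
A \emph{phase} is one of the functions $\Phi_I$, $\Phi_I+\Phi_{I'}$, or $\Phi_I-\Phi_{I'}$ with $I\ne I'$, on the common domain of its terms. The number of phases defined at a point is bounded by an absolute constant. The first components of the $\xi_j$ are distinct odd integers. Hence every phase satisfies $D\Phi\in\mathcal Z$, and all derivatives of $D\Phi$ are bounded.

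\subsection{Oscillatory solutions}
Given $\mu\ge1$, we write $f\prec M$ if $\|f\|_j\le C_jM\mu^j$ for all $j$. Each $C_j$ may depend on $k,m,\beta$ and on finitely many $K_i$. The symbol $O(\cdot)$ refers to the supremum norm.

In this subsection $\|U\|_1\le c_0$ and $\|U\|_j\le C_jM_0\mu^{j-2}$ for $j\ge2$, where $1\le M_0\le\mu$. If $k\ge2$ we also assume $M_0=1$ and $\|U\|_2\le c_0$. By the chain rule, $T,P\prec1$ and $\Gamma,A,P_j\prec M_0$.

\begin{lemma}\label{l:wkb}
Let $\Phi$ be a phase, $\lambda\ge\mu$ and $N\ge1$. Let $f\prec M$ be a complex symmetric matrix field and $q\prec M$ a function, both supported in the domain of $\Phi$. The fields produced below are supported in that domain, and the constants may depend on $N$.
\begin{itemize}
\item[(i)] If $k\ge2$, there is $W\prec M$ with
\[
L_U(e^{\I\lambda\Phi}W)=e^{\I\lambda\Phi}f+O(M(\mu/\lambda)^N).
\]
\item[(ii)] If $k=1$, there are $W\prec M/\lambda$ and a function $f'\prec M$ with
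\[
L_U(e^{\I\lambda\Phi}W)=e^{\I\lambda\Phi}(f-f'dy^2)+O(M(\mu/\lambda)^N).
\]
Moreover $|f'|\le C_0|f|+O(M\mu/\lambda)$, with $C_0$ absolute.
\item[(iii)] There are linear differential operators $\K,\K_1,\K_2$ and a real unit vector field $n_\Phi\prec1$ such that $\K q\prec M$, $\K_jq\prec M\mu/\lambda$, and $V=\lambda^{-1}e^{\I\lambda\Phi}\K q$ satisfies
\[
\partial_jX(V)/(\sigma\kappa)=e^{\I\lambda\Phi}\big(\I\,q\,D_j\Phi\;n_\Phi+\K_jq\big).
\]
If $k\ge2$, then $L_UV=O(M(\mu/\lambda)^N)$. If $k=1$, then $e^{-\I\lambda\Phi}L_UV\prec MM_0/\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta=D\Phi$. By \eqref{e:L},
\[
e^{-\I\lambda\Phi}L_U\big(e^{\I\lambda\Phi}T(\omega/\lambda,\psi)\big)=\Pi(\omega,\psi)+\mathcal E(\omega,\psi),
\]
where
\[
\Pi(\omega,\psi)=\I\,\zeta\odot\omega-2A\cdot\psi,\qquad\mathcal E(\omega,\psi)=\lambda^{-1}(D\odot\omega+\Gamma\omega).
\]
The operator $\mathcal E$ sends fields $\prec M$ to fields $\prec M\mu/\lambda$. A symmetric matrix $S$ has the form $\I\,\zeta\odot\omega$, with $\omega$ unique, exactly when $S(\zeta^\perp,\zeta^\perp)=0$.

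(i) Put $A_\zeta=A(\zeta^\perp,\zeta^\perp)$, which is bounded away from $0$. Given $f$, take $\psi=-f(\zeta^\perp,\zeta^\perp)A_\zeta/(2|A_\zeta|^2)$ and solve $\I\,\zeta\odot\omega=f+2A\cdot\psi$. This defines a right inverse $\Pi^{-1}\prec1$. Now let
\[
\mathcal S=\sum_{j<N}(-\Pi^{-1}\mathcal E)^j,\qquad(\omega,\psi)=\mathcal S\,\Pi^{-1}f,\qquad W=T(\omega/\lambda,\psi).
\]
The sum $(\Pi+\mathcal E)\mathcal S\,\Pi^{-1}f$ telescopes to $f+O(M(\mu/\lambda)^N)$.

(ii) Take $\psi=0$ and repeat the argument with the map $(\omega,f')\mapsto\I\,\zeta\odot\omega+f'dy^2$ in place of $\Pi$. It is invertible because $dy^2(\zeta^\perp,\zeta^\perp)=\zeta_1^2\ge\frac1{16}$. The leading term of $f'$ is $f(\zeta^\perp,\zeta^\perp)/\zeta_1^2$.

(iii) If $k=1$, take $\K q=T(0,q)$ and $n_\Phi=P(0,1)$. If $k\ge2$, let $\psi_0\in\R^2\times\{0\}$ be the rotation of $\hat A_\zeta/|\hat A_\zeta|$ by a right angle. Then $A_\zeta\cdot\psi_0=0$, so $\Pi(\omega_0,\psi_0)=0$ for some $\omega_0\prec1$. Take $(\omega,\psi)=\mathcal S(q\omega_0,q\psi_0)$, $\K q=T(\omega/\lambda,\psi)$ and $n_\Phi=P(0,\psi_0)$. In both cases the claims follow from \eqref{e:L} and \eqref{e:dX}.
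\end{proof}

\section{Proof of Proposition \ref{p:stage}: Setup}

\subsection{Parameters}
In the two cases of the proposition put, respectively,
\[
\text{(i)}\quad\nu=\delta^{-22/(m-2)},\quad\vartheta=\nu^{1/20};\qquad\qquad
\text{(ii)}\quad\vartheta=\delta^{-\beta^2/5},\quad\nu=\delta^{-p}\vartheta .
\]
In both cases let $\mu=\nu\vartheta$ and $\lambda=\mu\vartheta$. Fix $N=N(m,\beta)$ with $\vartheta^{-N}\le\delta$. From now on $\delta$ is taken as small as needed. Only finitely many derivatives enter the estimates that determine $\bar\delta$.

\subsection{Mollification}
Let $\varphi\in C^\infty_c(B)$ have integral $1$ and vanishing moments of orders $1,\dots,m-1$. Put
\[
\bar U=\sum_l\chi_l^2\,(U*\varphi_{\ell_l}),\qquad\ell_l=2^l/(4\tau\nu),\qquad\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell).
\]
The usual convolution estimates give
\begin{equation}\label{e:moll}
\|\bar U-U\|_j\lesssim\nu^{j-m}\|U\|_m\quad(j\le m),\qquad\|\bar U\|_j\lesssim\nu^{j-2}\|U\|_2\quad(j\ge2).
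\end{equation}
Thus $\|\bar U-U\|_2\lesssim\delta^2$ in case (i), and $\|\bar U-U\|_1\lesssim\delta^{1/2}\vartheta^{1-m}\le\delta^2$ in case (ii). So Lemma \ref{l:wkb} applies to $\bar U$, with $M_0=1$ and $M_0=\delta^{1/2}\mu$ respectively.

Define $E$ by
\begin{equation}\label{e:E}
F-\G(\bar U)-\delta'Q_*=\delta(Q_*+E).
\end{equation}
By \eqref{e:state} we have $\|E\|_0\le2\eta$. By \eqref{e:moll} we have $\|E\|_j\lesssim\delta^{-1}\nu^j$, which is at most a constant times $\mu^j$ when $j\ge N$. Interpolating between the orders $0$ and $N$, we conclude that $E\prec1$.

\section{Proof of Proposition \ref{p:stage}: Perturbation}\label{s:pert}

\subsection{The mean error}
For real functions $b=(b_1,b_2,b_3)\prec1$ set
\[
V_1=\frac{\delta^{1/2}}\lambda\sum_{I=(l,j)}\Re\big(e^{\I\lambda\Phi_I}\K^Iq_I\big),\qquad q_I=\sqrt2\,\frac{2^l}y\,\chi_l\,b_j,
\]
where $\K^I$ is the operator $\K$ of Lemma \ref{l:wkb} (iii) for the phase $\Phi_I$. Then $\|V_1\|_j\lesssim\delta^{1/2}\lambda^{j-1}$.

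Since $q_ID\Phi_I=\sqrt2\chi_lb_j\xi_j$, expanding the square gives
\begin{equation}\label{e:square}
\mathcal B(V_1,V_1)=\delta\Big(\sum_jb_j^2\,\xi_j\otimes\xi_j+\mathcal R(b,b)\Big)+\delta\sum_\Phi\Re\big(e^{\I\lambda\Phi}f_\Phi\big).
\end{equation}
The last sum runs over phases, with $f_\Phi\prec1$ and $|f_\Phi|\le C_0|b|^2+O(\vartheta^{-1})$ for an absolute constant $C_0$. The bilinear differential operator $\mathcal R$ satisfies $\mathcal R(b,b')\prec MM'/\vartheta$ whenever $b\prec M$ and $b'\prec M'$.

We choose $b$ by iteration. Let $b^{(0)}=(1,1,1)$ and
\[
b_j^{(i+1)}=\Big(\ell_j\big(Q+E-\mathcal R(b^{(i)},b^{(i)})\big)\Big)^{1/2},\qquad 0\le i<N .
\]
For small $\delta$ the radicands lie in $[\frac12,\frac32]$. By induction, $b^{(i)}\prec1$ and $b^{(i+1)}-b^{(i)}\prec\vartheta^{-i}$. For $b=b^{(N)}$ the first bracket in \eqref{e:square} is therefore $Q+E+O(\delta)$.

\subsection{The oscillating error}
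In case (i) we have $L_{\bar U}V_1=O(\delta^{3/2})$. Apply Lemma \ref{l:wkb} (i) to each $-\delta f_\Phi$, and let $V_2$ be the sum of the real parts of the solutions. Then $\|V_2\|_j\lesssim\delta\lambda^j$. Also $\lambda=\delta^{-24.2/(m-2)}\le\delta^{-1/8}$. Put $U_1=\bar U+V_1+V_2$. By \eqref{e:expand},
\begin{equation}\label{e:step1}
\G(U_1)-\G(\bar U)=\delta(Q+E)+O(\delta^{3/2}\lambda).
\end{equation}

In case (ii), $L_{\bar U}V_1$ is a sum of oscillating terms with amplitudes $\prec\delta/\vartheta$. Apply Lemma \ref{l:wkb} (ii) to the negatives of these and of the last terms in \eqref{e:square}. We obtain $V_2$ with $\|V_2\|_j\lesssim\delta\lambda^{j-1}$ such that $U_1=\bar U+V_1+V_2$ satisfies
\begin{equation}\label{e:step2}
\G(U_1)-\G(\bar U)=\delta(Q+E)+\delta\,q\,dy^2+O(\delta^{3/2}),\qquad\|q\|_j\lesssim\lambda^j .
\end{equation}
The function $|q|$ is bounded by an absolute constant plus $O(\vartheta^{-1})$. We fix the absolute constant $K\ge1$ so that $|q|\le K/2$ for small $\delta$.

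\section{Proof of Proposition \ref{p:stage}: Conclusion}

\subsection{Codimension at least two}
Set $U'=U_1$. By \eqref{e:E} and \eqref{e:step1},
\[
F-\G(U')-\delta'Q_*=O(\delta^{11/8}),
\]
which gives \eqref{e:state} for $\delta'$. Since $m\ge200$,
\[
\|U'\|_{m+1}\lesssim\lambda^{m+1}\le\delta^{-24.6},\qquad\text{whereas}\quad(\delta')^{-20}=\delta^{-25}.
\]
For $j\le m/100$ we have $\lambda^j\le\delta^{-0.245}$ and $\nu^{j-m}\le\delta^{21}$. Hence $\|U'-U\|_j\lesssim\delta^{0.255}$. This proves (i).

\subsection{Codimension one}
By \eqref{e:E} and \eqref{e:step2},
\[
F-\G(U_1)-\delta'Q_*=\delta b_0^2\,dy^2+O(\delta^{3/2}),\qquad b_0=(K-q)^{1/2},\qquad\|b_0\|_j\lesssim\lambda^j .
\]
Also $\|U_1\|_1\le c_0$ and $\|U_1\|_j\lesssim\delta^{1/2}\lambda^{j-1}$ for $j\ge2$. So the coefficients of order $2$ at $U_1$ are $O(\delta^{1/2}\lambda)$.

Let $\phi=\tau\log y$, so that $D\phi=(0,1)$, and let $\Lambda=\lambda\vartheta\delta^{-\beta}$. Put $V_3=T_{U_1}(\omega,\psi)$ with
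\[
\psi=\frac{\sqrt{2\delta}\,b_0}\Lambda\sin(\Lambda\phi),\qquad\omega=\Big(0,\,-\frac{\delta b_0^2}{4\Lambda}\sin(2\Lambda\phi)\Big).
\]
By \eqref{e:L} and \eqref{e:dX}, up to errors $O(\delta\lambda/\Lambda+\delta^{3/2})$,
\[
L_{U_1}V_3=-\delta b_0^2\cos(2\Lambda\phi)\,dy^2,\qquad\mathcal B(V_3,V_3)=2\delta b_0^2\cos^2(\Lambda\phi)\,dy^2 .
\]
These add up to $\delta b_0^2dy^2$, and $\delta\lambda/\Lambda=\delta'/\vartheta$. So $U'=U_1+V_3$ satisfies \eqref{e:state} for $\delta'$.

Moreover $\|U'-U\|_1\lesssim\delta^{1/2}$ and $\|U'\|_j\lesssim\delta^{1/2}\Lambda^{j-1}$ for $j\ge2$. Finally,
\[
\Lambda=\delta^{\beta/2+\beta^2/5}(\delta')^{-p}\le\delta^{-\frac32-3\beta}.
\]
The equality gives \eqref{e:high} for $\delta'$, with a spare factor $\delta^{\beta^2/5}$ to absorb constants. The inequality gives the bound on $\|U'-U\|_2$. \qed

\section{Proof of Theorem \ref{t:main}}

\subsection{Passing to the half-plane}
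If $f\ge0$ is smooth on $\bar B$, Taylor's formula on $B_{d(x)}(x)$ gives $d|\nabla f|\lesssim f+d^2$. Apply this to $h$ and to $(g-u^\sharp e)(\xi,\xi)$ for constant vectors $\xi$. Since $d^2\lesssim h$, we get
\[
d^j|\nabla^jh|+d^j|\nabla^j(g-u^\sharp e)|\le C_jh\qquad\text{for all }j .
\]

Identify $\mathbb H$ with $B$ by $z\mapsto(z-\I)/(z+\I)$. The conformal factor is $\kappa=2|z+\I|^{-2}$, and $d=y\kappa$. For a positive function $\varpi$, let $S(\varpi)$ consist of the smooth $f$ with $y^j|\partial^jf|\le C_j\varpi$ for all $j$. For the weights used here, this is equivalent to $d^j|\nabla^jf|\le C_j'\varpi$ on $B$. With $\sigma=h^{1/2}$ we have $\kappa\in S(\kappa)$, $\sigma\in S(\sigma)$ and $d\lesssim\sigma\lesssim1$.

Write $F_w=(g-w^\sharp e)/(\sigma\kappa)^2$ in the coordinates of $\mathbb H$. We call $w$ \emph{adapted} if $\frac14u^\sharp e\le w^\sharp e\le2g$ and, for some orthonormal normal frame $n$,
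\[
\partial w\in S(\kappa),\qquad F_w\in S(1),\qquad n\in S(1),\qquad\langle y\,\partial^2w,n_l\rangle\in S(\sigma\kappa).
\]
The map $u$ is adapted. Indeed, it has a smooth normal frame on $\bar B$, and the last quantity lies in $S(d\kappa)$. By \eqref{e:hyp}, $F_u$ takes values in a compact set of positive definite matrices.

To keep track of injectivity, put
\[
\ell(w)=\inf\frac{|w(x)-w(x')|}{|x-x'|},
\]
the infimum being taken over distinct points of $B$. Note that $\ell(u)>0$.

\subsection{First approximation}
Let $\varepsilon_0=0$ if $k=1$. If $k\ge2$, let $\varepsilon_0>0$ be a small constant depending only on $u,g,h$.

\begin{lemma}\label{l:first}
For every small $\delta_0>0$ there is an adapted $w$ with $w-u\in S(\sigma d)$ and
\[
|w-u|\le\varepsilon/2,\qquad\ell(w)\ge\ell(u)/5,\qquad|F_w-\varepsilon_0^2dy^2-\delta_0Q_*|\le\eta\delta_0/2 .
\]
\end{lemma}

\begin{proof}
The field $F_0=F_u-\varepsilon_0^2dy^2-\delta_0Q_*$ takes values in a fixed compact set of positive definite matrices. Near each such matrix we can use a basis of three squares of covectors in which it has positive coordinates. Patching with a partition of unity by squares, we get finitely many constant covectors $\zeta_j$ and functions $a_j\in S(1)$ with $F_0=\sum_ja_j^2\zeta_j\otimes\zeta_j$.

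Insert $\sum_l\chi_l^2=1$ and group the even and the odd $l$. This writes $F_0$ as a finite sum of terms $q^2\xi\otimes\xi$, where $q\in S(1)$ and $\xi=y\,d\phi$. Here $\phi=2^{-l}\zeta_j\cdot z$ on $\operatorname{supp}\chi_l$, so all derivatives $(y\partial)^i\xi$ are bounded there. Split each term into $N$ equal parts, so that $q^2=O(1/N)$.

We add these terms one at a time, starting from $u$. Given an adapted $w$, let $\mathbf t$ be the tangent field with $\langle\mathbf t,\partial_iw\rangle=\kappa\xi_i$, and put
\[
w'=w+\frac d\lambda\Big(\sqrt2\,\sigma q\sin(\lambda\phi)\,n_1-\frac{\sigma^2q^2}4\sin(2\lambda\phi)\,\mathbf t\Big).
\]
Then
\begin{equation}\label{e:corr}
\partial_iw'=\partial_iw+\kappa\xi_i\Big(\sqrt2\,\sigma q\cos(\lambda\phi)\,n_1-\frac{\sigma^2q^2}2\cos(2\lambda\phi)\,\mathbf t\Big)+O(\sigma\kappa/\lambda).
\end{equation}
Since $w$ is adapted, the scalar product of the remainder with $\partial w$ is $O(\sigma^2\kappa^2/\lambda)$. Hence
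\[
F_{w'}=F_w-q^2\xi\otimes\xi+O(N^{-2})+O(1/\lambda),
\]
where the constant in $O(N^{-2})$ is the same at every step. We have $w'-w\in S(\sigma d)$ and $\langle\partial(w'-w),\partial w\rangle\in S(\sigma^2\kappa^2)$. With \eqref{e:frame} it follows that $w'$ is adapted, provided $N$ and $\lambda$ are large. The two-sided bound on the metric persists, because the partial sums of our terms lie between $0$ and $F_0$. There are $O(N)$ steps, so the total error is $O(1/N)$ plus terms which are made small by choosing each $\lambda$ large in turn.

It remains to estimate $\ell$. If $|x-x'|\ge\lambda^{-1/2}\max\{d(x),d(x')\}$, the difference quotient changes by $O(\lambda^{-1/2})$, because $|w'-w|=O(d/\lambda)$. Otherwise $\nabla w$ and $n$ vary by $O(\lambda^{-1/2})$ along the segment from $x$ to $x'$. Project \eqref{e:corr} onto the tangent plane of $w$ at $x$ and integrate along the segment. This shows that the quotient for $w'$ is at least $\frac12\ell(u)-O(1/N)-O(\lambda^{-1/2})$. Thus
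\begin{equation}\label{e:inj}
\ell(w')\ge\min\{\ell(w),\ell(u)/4\}-o(1)\qquad\text{as }\lambda\to\infty,
\end{equation}
and the lemma follows.
\end{proof}

\subsection{Starting the process}
If $k=1$, put $u_*=w$. If $k\ge2$, put
\[
u_*=w+\frac{\varepsilon_0\sigma d}\tau\,\mathbf n,\qquad\mathbf n=\cos(\tau\log y)\,n_1+\sin(\tau\log y)\,n_2,
\]
and let $\mathbf n^\perp=-\sin(\tau\log y)\,n_1+\cos(\tau\log y)\,n_2$. Give $u_*$ the frame $n^*$ from \eqref{e:frame}.

We let $\tau\to\infty$ with $w$ fixed. In this subsection $O(1/\tau)$ is meant in every norm $\|\cdot\|_m$. If $f\in S(1)$, then $Df=O(1/\tau)$. Since $w$ is adapted, direct differentiation gives
\begin{gather*}
\partial u_*=\partial w+\sigma\kappa\big(\varepsilon_0\mathbf n^\perp dy+O(1/\tau)\big),\qquad F=F_w-\varepsilon_0^2dy^2+O(1/\tau),\\
A^*=-\varepsilon_0\big(\langle\mathbf n,n^*_l\rangle\big)_{l=1}^k\,dy^2+O(1/\tau).
\end{gather*}
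For the last formula we used \eqref{e:frame} to see that $\langle D\partial w,n_l^*\rangle/(\sigma\kappa)=O(1/\tau)$.

As $|n^*-n|\lesssim\varepsilon_0+O(1/\tau)$, the first two components of $(\langle\mathbf n,n_l^*\rangle)_l$ form a vector of length at least $\frac12$. So \eqref{e:K} and \eqref{e:nondeg} hold for large $\tau$.

The order of the choices matters here. Up to $O(1/\tau)$, the entries of $\Theta$ are fixed smooth functions of $\cos(\tau\log y)$, $\sin(\tau\log y)$ and fields in $S(1)$. The suprema of these fields, namely $\sigma$, $\partial w/\kappa$, $n$ and $F_w$, are bounded independently of $\delta_0$, and their $D$-derivatives are $O(1/\tau)$. Hence there are numbers $\bar K_m$, \emph{independent of $\delta_0$ and $w$}, such that for each $J$ we can take $K_m=\bar K_m$ for all $m\le J$ once $\tau$ is large.

If $k\ge2$, fix $m=200$. If $k=1$, fix $\beta<\frac1{10}$ with $\alpha(3+6\beta)<1$, and fix $m\ge10\beta^{-2}$. Let $c_0$, $\bar\delta$ and $J$ be given by Proposition \ref{p:stage} for the bounds $\bar K_j$. Choose $\delta_0\le\bar\delta$ small, then $w$ by Lemma \ref{l:first}, and finally $\tau$ large.

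Then $U_0=0$ satisfies the hypotheses of the proposition with $\delta=\delta_0$. Moreover $u_*-u\in S(\sigma d)$, and the proof of \eqref{e:inj} gives $\ell(u_*)\ge\ell(u)/6$.

\subsection{Conclusion}
Let $k\ge2$ and $\delta_{q+1}=\delta_q^{5/4}$. Apply Proposition \ref{p:stage} (i) repeatedly, with $m=m_q$ at step $q$ and $m_0=200$. Put $m_{q+1}=m_q+1$ if $\delta_{q+1}$ is below the threshold $\bar\delta$ for $m_q+1$, and $m_{q+1}=m_q$ otherwise. All these thresholds are positive, because every $K_j$ is finite. So $m_q\to\infty$. The bound $\|U_q\|_2\le\sum_i\delta_i^{1/4}\le c_0/2$ persists, and $U_q$ converges in every norm $\|\cdot\|_j$.

Let $k=1$ and $\delta_{q+1}=\delta_q^{1+\beta}$. Iterating Proposition \ref{p:stage} (ii) gives $\|U_q\|_1\le C\sum_i\delta_i^{1/2}\le c_0/2$. By interpolation, the $C^{1,\alpha}$ norm of $U_{q+1}-U_q$ on any disc of radius $r/2$, rescaled to unit size, is at most
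\[
C\delta_q^{\frac12-\alpha(\frac32+3\beta)} .
\]
This is summable by the choice of $\beta$.

In both cases \eqref{e:state} shows that the limit $U$ solves $\G(U)=F$. So $v=u_*+X(U)$ is isometric. The bounds on $U$, together with $u_*-u\in S(\sigma d)$, give the estimates in (i) and (ii). Since $\sigma=0$ on $\partial B$, the map $v$ extends to a $C^1$ isometric immersion of $\bar B$ with $v=u$ and $\nabla v=\nabla u$ on $\partial B$. Also $|v-w|=O(1/\tau)$, so $|v-u|\le\varepsilon$.

Finally, on $B$ we have $|\nabla(v-u_*)|\le C\|U\|_1\le C\delta_0^{1/4}$, with $C$ independent of $\delta_0$. For small $\delta_0$ this gives $\ell(v)\ge\ell(u)/7$, and $v$ is an embedding. \qed

\end{document}
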